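# Cartan subalgebras of dimension drop algebras: a short proof of the corrected classification

Claude

*Autonomous unpublished manuscript*

**Abstract.** Barlak and Raum stated that non-degenerate Cartan subalgebras of the dimension drop algebra $I_{m,n,o}$ are classified up to conjugacy by integer matrices with prescribed row and column sums. Cui recently showed that this fails for $I_{2,2}$ and corrected it for $m=n$. We give a short, self-contained proof of the correct classification for all $m,n,o$. We also show that the original statement holds exactly when $\min(m,n)=1$, and that it holds for all parameters if conjugacy is replaced by approximate conjugacy. The proof diagonalises the subalgebra over the open interval and then adjusts the phases of the eigenvectors.

## 1. Introduction

For $m,n,o\ge1$ let

$$I_{m,n,o}=\{f\in C([0,1],M_m\otimes M_n\otimes M_o): f(0)\in M_m\otimes1\otimes M_o,\ f(1)\in1\otimes M_n\otimes M_o\}.$$

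Put $p=mo$, $q=no$ and $N=pn=qm$, and write $[k]=\{1,\dots,k\}$.

Let $B$ be a maximal abelian C\*-subalgebra of a unital C\*-algebra $A$. A *normaliser* is an element $v\in A$ with $vBv^*\subset B$ and $v^*Bv\subset B$. We call $B$ *Cartan* [R] if the normalisers span a dense subspace of $A$ and there is a faithful conditional expectation $E:A\to B$. *Conjugacy* means conjugacy by an automorphism of $A$. For an algebra $B$ of functions, put $B_t=\{b(t):b\in B\}$. A Cartan subalgebra of $I_{m,n,o}$ is *non-degenerate* if $\dim B_0=p$ and $\dim B_1=q$.

Let $\mathcal M$ be the set of $p\times q$ matrices of non-negative integers with row sums $n$ and column sums $m$. Two such matrices are *congruent* if they differ by row and column permutations and, when $m=n$, possibly by transposition. The main theorem of Barlak and Raum [BR, Theorem B] reads as follows.

> **(∗)** Conjugacy classes of non-degenerate Cartan subalgebras of $I_{m,n,o}$ are parametrised by congruence classes in $\mathcal M$.

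**Statement (∗) is false, so it cannot be proved as printed.** Cui [C, §3.1] showed that $I_{2,2}$ has five classes rather than two, and located the error. The proof of [BR, Theorem 5.10] uses permutations that normalise the diagonal of an endpoint algebra but need not normalise the endpoint algebra itself. Remark 4 below gives a direct counterexample.

One can repair (∗) by changing either the parameter set or the equivalence relation. We prove both repaired statements for all parameters.

Call $B,B'\subset A$ *approximately conjugate* if some sequence of automorphisms $\alpha_k$ of $A$ converges pointwise in norm on $B$ to an isomorphism $\theta:B\to B'$. In that case $\alpha_k^{-1}\to\theta^{-1}$ on $B'$, and such sequences can be composed. So this is an equivalence relation.

**Theorem 1.** *Let $\Sigma$ be the set of bijections $[q]\times[m]\to[p]\times[n]$. The non-degenerate Cartan subalgebras of $I_{m,n,o}$ are classified as follows.*

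**(a)** *Their conjugacy classes are parametrised by*
$$(S_p\times S_n)\backslash\Sigma/(S_q\times S_m),$$
*where the symmetric groups act coordinatewise and, if $m=n$, the classes of $\sigma$ and $\sigma^{-1}$ are identified.*

**(b)** *Their approximate conjugacy classes are parametrised by the congruence classes in $\mathcal M$.*

**(c)** *Statement (∗) holds if $\min(m,n)=1$. In every other case there are strictly more conjugacy classes than congruence classes.*

### Previous work

Barlak and Raum introduced the permutation normal form. Li [L, §2] extended their approach to one-dimensional noncommutative CW complexes, using their lemmas. His criterion is stated in terms of graphs, and for $I_{m,n,o}$ it is again the criterion of (∗).

The best correct classification I know is Cui's [C, §3.1]. It treats two isomorphic full matrix algebras at the endpoints, and so contains the case $m=n$ of (a). Its proof follows the route of [BR]:

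1. Invoke the Li–Renault classification for homogeneous algebras [LR].
2. Prove uniqueness for one-sided algebras, using semiprojectivity, two polar decompositions and a reduction to a corner.
3. Extend and glue automorphisms over three subintervals.
4. Compare the resulting twisted subalgebras.

### What is new

The main contribution is the proof. It uses no classification theorem, groupoid or bundle theory, one-sided algebras, or gluing of automorphisms. The endpoint analysis rests on the single identity (3) below.

The argument needs neither non-degeneracy nor any hypothesis on the unital endpoint algebras. It therefore gives a more general result, Theorem 2, which covers degenerate Cartan subalgebras as well. To my knowledge, the following are also new:

- part (a) for $m\ne n$, which includes the prime dimension drop algebras;
- part (b);
- the exact range of validity in (c).

The proof of (a) uses only $pn=qm$, so it also recovers Cui's double coset classification in full.

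Three ideas are borrowed. Fixing the diagonal and moving the boundary conditions is Li's choice of model [L]. The constancy of the permutation in Step 5 is used in [BR] and [C]. The relation in Step 3 is an elementary form of the action of normalisers studied by Kumjian [K] and Renault [R].

## 2. All Cartan subalgebras of an interval algebra

Let $D\subset M_N$ be the diagonal matrices, and let $\Delta:M_N\to D$ take the diagonal part. A matrix is *monomial* if each row and each column has at most one non-zero entry. The monomial matrices are exactly the normalisers of $D$, and they form a closed set.

For a pair $F=(F_0,F_1)$ of unital \*-subalgebras of $M_N$, put

$$A(F)=\{f\in C([0,1],M_N):f(0)\in F_0,\ f(1)\in F_1\},\qquad D(F)=A(F)\cap C([0,1],D).$$

The centre of $A(F)$ is $C[0,1]$. The letter $s$ always denotes an endpoint, $0$ or $1$.

Call a unital \*-subalgebra of $M_N$ *monomial* if it is spanned by monomial matrices and is invariant under $\Delta$. Call two pairs $G,G'$ of monomial algebras *equivalent* if, possibly after exchanging $G_0$ and $G_1$,

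$$G'_s=\operatorname{Ad}(\pi\lambda_s)(G_s)\qquad(s=0,1)$$

for one permutation matrix $\pi$ and two diagonal unitaries $\lambda_0,\lambda_1$.

**Theorem 2.** *Conjugacy classes of Cartan subalgebras $B\subset A(F)$ correspond bijectively to equivalence classes of pairs $G$ of monomial algebras with $G_s$ unitarily conjugate to $F_s$. The correspondence is given by $(A(F),B)\cong(A(G),D(G))$.*

We will twice use the following observation. A bounded $C[0,1]$-linear map $T:A(F)\to A(F')$ has the form

$$T(f)(t)=T_t(f(t))\qquad(0<t<1)\tag{1}$$

for a continuous family of linear maps $T_t$ on $M_N$. Indeed, if $f(t)=0$, then $f$ is a norm limit of functions $hf$ with $h\in C[0,1]$ and $h(t)=0$, so $T(f)(t)=0$. Thus $T_t$ is well defined. Continuity follows by applying $T$ to functions that are constant near $t$.

### Step 1. Each pair $G$ gives a Cartan subalgebra

Since $U(N)$ is path connected, conjugation by a path of unitaries gives $A(F)\cong A(G)$.

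The algebra $D(G)$ contains $C_0((0,1),D)$, so it is maximal abelian in $A(G)$. Applying $\Delta$ pointwise gives a faithful conditional expectation onto it. Finally, $A(G)$ is spanned by the functions $he_{xy}$, $(1-t)v_0$ and $tv_1$, where $h\in C_0(0,1)$ and $v_s\in G_s$ is monomial. All of these are normalisers.

### Step 2. Diagonalisation over the open interval

Let $B\subset A=A(F)$ be Cartan, with expectation $E$.

*Claim. There is a continuous $u:(0,1)\to U(N)$ with $u(t)^*B_tu(t)=D$.*

By maximality, $B$ contains $C[0,1]$, so (1) applies to $E$. The maps $E_t$ form a continuous family of idempotents with ranges $B_t$. Hence $\ell=\dim B_t$ is constant on $(0,1)$.

Fix $t_0\in(0,1)$. Choose a self-adjoint $b\in B$ such that $b(t_0)$ has $\ell$ distinct eigenvalues. Put $P_i=\chi_i(b)\in B$, where $\chi_i$ is a continuous real function equal to $1$ near the $i$-th eigenvalue and $0$ near the others. For $t$ near $t_0$, the $P_i(t)$ are $\ell$ non-zero mutually orthogonal projections, so they span $B_t$.

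Let $a\in M_N$, and let $h$ be a bump function at $t_0$ with small support. Then $P_i(ha)P_i$ commutes with $B$, so it lies in $B$. Thus $P_i(t_0)M_NP_i(t_0)$ is abelian. Therefore each $P_i(t_0)$ has rank one, and $\ell=N$.

Choose $\eta_i\ne0$ in the range of $P_i(t_0)$. Normalising the vectors $P_i(t)\eta_i$ gives a continuous orthonormal eigenbasis for $B_t$ near $t_0$.

Now divide $(0,1)$ into consecutive compact intervals, indexed by $\mathbb Z$, each carrying such a basis. At a common endpoint two bases differ only by order and phases. Working outwards from one interval, correct each basis by a constant permutation and constant phases so that they match. The resulting vectors are the columns of $u$. This proves the claim.

For $f\in A$, write $\hat f=u^*fu$, a function on $(0,1)$. Each $E_t$ is a $B_t$-bimodule projection, and $\Delta$ is the only $D$-bimodule projection of $M_N$ onto $D$. Also, the value at $t$ of a normaliser normalises $B_t$. Hence

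$$\widehat{E(f)}=\Delta(\hat f),\qquad\text{and }\hat v(t)\text{ is monomial for every normaliser }v.\tag{2}$$

### Step 3. The choice of phases

The path $u$ need not converge at the endpoints, but the following is enough.

*Claim. After multiplying the columns of $u$ by continuous phases, every $\hat f$ has limits at $0$ and $1$.*

We treat $t\to0$, changing $u$ only on $(0,\frac12)$. The other end is symmetric.

**Diagonal entries converge.** By (2), $\hat f_{xx}(t)$ is an eigenvalue of $E(f)(t)$. So its limit points as $t\to0$ lie in the finite spectrum of $E(f)(0)$. Since $\hat f_{xx}$ is bounded and continuous, its limit points form a non-empty connected set. Hence it converges.

For $x,y\in[N]$, say that a normaliser $v$ *links $x$ to $y$* if $|\hat v_{yx}(t)|\to1$. Write $x\sim y$ if there is such a $v$. This is an equivalence relation: use the unit, adjoints and products, together with (2).

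**If $x\not\sim y$, then $\hat f_{yx}\to0$.** By density, it suffices to check this for a normaliser $v$. Column $x$ of $\hat v(t)$ has squared norm $(\widehat{v^*v})_{xx}(t)$, so its norm has a limit $\kappa$. If $\kappa=0$, we are done.

If $\kappa>0$, this column has exactly one non-zero entry for small $t$. By continuity, that entry stays in a fixed row $y'$. Then $v/\kappa$ links $x$ to $y'$, so $y'\ne y$. Thus $\hat v_{yx}(t)=0$ for small $t$.

**The remaining entries.** In each equivalence class choose a base point $z$. For each $x$ in the class, choose a normaliser $v_x$ linking $z$ to $x$, with $v_z=1$.

For small $t$, multiply column $x$ of $u(t)$ by the phase of $(\hat v_x)_{xz}(t)$. Extend this phase continuously so that it equals $1$ on $[\frac12,1)$. This changes neither the diagonal entries nor the moduli of the entries of any $\hat f$, and now $(\hat v_x)_{xz}\to1$.

For $x,y$ in the class of $z$ and small $t$, monomiality gives

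$$\big(\widehat{v_x^*fv_y}\big)_{zz}=\overline{(\hat v_x)_{xz}}\;\hat f_{xy}\;(\hat v_y)_{yz}.\tag{3}$$

The left side is a diagonal entry, so it converges. The two outer factors on the right tend to $1$. Hence $\hat f_{xy}$ converges, and the claim is proved.

### Step 4. Every Cartan subalgebra comes from a pair $G$

We now have an injective \*-homomorphism $f\mapsto\hat f$ from $A$ to $C([0,1],M_N)$. Let $w_s\in U(N)$ be any limit point of $u(t)$ as $t\to s$. Then $\hat f(s)=w_s^*f(s)w_s$ for all $f$.

Put $G_s=w_s^*F_sw_s$. This algebra is spanned by the values $\hat v(s)$ of normalisers $v$, and letting $t\to s$ in (2) shows that it is monomial.

The image of $A$ contains $C_0((0,1),M_N)$, and its pairs of boundary values are exactly $G_0\oplus G_1$. So the image is $A(G)$. The image of $B$ is maximal abelian and lies in $D(G)$, so it equals $D(G)$.

### Step 5. Isomorphism of models is equivalence of pairs

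Suppose $G$ and $G'$ are equivalent. Reflect the interval if necessary, and conjugate by $\pi\lambda(t)$, where $\lambda(t)$ is a path of diagonal unitaries from $\lambda_0$ to $\lambda_1$. This gives $(A(G),D(G))\cong(A(G'),D(G'))$.

Conversely, let $\Phi$ be such an isomorphism. On the centre it is given by a homeomorphism of $[0,1]$. Reparametrising the interval either preserves the model or exchanges $G_0$ and $G_1$. So we may assume that $\Phi$ is $C[0,1]$-linear.

The maps $\Phi_t$ of (1) are then automorphisms of $M_N$ preserving $D$. Thus $\Phi_t=\operatorname{Ad}(\pi\lambda(t))$ for a permutation $\pi$ and a diagonal unitary $\lambda(t)$. The permutation is independent of $t$ because each $\Phi_t(e_{xx})$ is continuous in $t$.

Let $\lambda_s$ be any limit point of $\lambda(t)$ as $t\to s$. Then $\Phi(f)(s)=\operatorname{Ad}(\pi\lambda_s)(f(s))$ for all $f$, so $G'_s=\operatorname{Ad}(\pi\lambda_s)(G_s)$. This proves Theorem 2. ∎

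## 3. Proof of Theorem 1(a)

A *$(p,n)$-grid* is a bijection $g=(r,c):[N]\to[p]\times[n]$. We call $r(x)$ the *vertex* of $x$ and $c(x)$ its *colour*. A grid identifies $\mathbb C^N$ with $\mathbb C^p\otimes\mathbb C^n$. Let $G[g]\subset M_N$ be the resulting copy of $M_p\otimes1$. It is monomial, and $\dim(G[g]\cap D)=p$.

**Lemma 3.**

1. *Let $G\subset M_N$ be a monomial algebra with $G\cong M_p$ and $\dim(G\cap D)=p$. Then a diagonal unitary conjugates $G$ onto some $G[g]$.*
2. *The algebras $G[g]$ and $G[g']$ are conjugate by a diagonal unitary if and only if $g'\in(S_p\times S_n)g$.*

*Proof.* (1) The minimal projections $P_1,\dots,P_p$ of $G\cap D$ are minimal in $G$, and have rank $n$ in $M_N$. The space $P_iGP_1$ is one-dimensional and spanned by monomial matrices. So it contains a monomial $v_i$ with $v_i^*v_i=P_1$ and $v_iv_i^*=P_i$.

Let $\xi_1,\dots,\xi_n$ be the standard basis vectors in the range of $P_1$. The vectors $v_i\xi_k$ form the standard basis of $\mathbb C^N$, up to order and phases. In this basis $v_iv_j^*$ is $e_{ij}\otimes1$.

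(2) Two indices $x,y$ have the same vertex exactly when $a_{xx}=a_{yy}$ for all $a\in G[g]$. They have the same colour exactly when $a_{xy}\ne0$ for some $a\in G[g]$. Diagonal unitaries affect neither condition, so $g'$ differs from $g$ only by renaming vertices and colours. Conversely, such a renaming does not change $G[g]$. ∎

The fibre of $D(G)$ at $s$ is $G_s\cap D$. By Theorem 2 and Lemma 3(1), the non-degenerate Cartan subalgebras of $I_{m,n,o}$ are therefore represented exactly by the pairs $(G[g_0],G[g_1])$, where $g_0$ is a $(p,n)$-grid and $g_1$ is a $(q,m)$-grid.

By Theorem 2 and Lemma 3(2), two pairs of grids give conjugate subalgebras exactly when they differ by the following moves:

- a common permutation of $[N]$;
- renaming the vertices and colours of each grid;
- exchanging the two grids, which requires $p=q$, that is, $m=n$.

Put $\sigma=g_0g_1^{-1}\in\Sigma$. This identifies $\Sigma$ with the set of pairs of grids modulo the first move. The second move multiplies $\sigma$ on the left by $S_p\times S_n$ and on the right by $S_q\times S_m$. The third inverts $\sigma$. This proves (a). ∎

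## 4. What the matrices classify

Write $g_s=(r_s,c_s)$ and $G_s=G[g_s]$. Let $\Gamma$ be the bipartite graph with vertex set $[p]\sqcup[q]$ and, for each $x\in[N]$, an edge joining $r_0(x)$ to $r_1(x)$. Its matrix is

$$R_{ij}=\#\{x:r_0(x)=i,\ r_1(x)=j\}.$$

Clearly $R\in\mathcal M$. Every matrix in $\mathcal M$ occurs: take its graph, and obtain colours by numbering the edges at each vertex.

A continuous diagonal function $b$ lies in $D(G)$ exactly when $b_{xx}(s)$ depends only on $r_s(x)$ for $s=0,1$. Regarding each edge as a copy of $[0,1]$, we get $D(G)=C(\Gamma)$. The centre of $A(G)$ consists of the functions that depend only on the coordinate $t$.

### Proof of Theorem 1(b)

Suppose two of the subalgebras are approximately conjugate, with limit isomorphism $\theta$. Automorphisms preserve the centre, and hence so do $\theta$ and $\theta^{-1}$. The induced homeomorphism $\Gamma'\to\Gamma$ therefore covers a homeomorphism of $[0,1]$. So it maps vertices to vertices and edges to edges, preserving or exchanging the two sides. Thus $R$ and $R'$ are congruent.

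Conversely, suppose $R$ and $R'$ are congruent. Using the moves of Section 3, we may assume $r_s=r'_s$ for $s=0,1$. Then $D(G)$ and $D(G')$ are the same algebra $B$. The permutation $\rho_s=(g'_s)^{-1}g_s$ conjugates $G_s$ onto $G'_s$. It preserves $r_s$, so it commutes with $B_s$.

The unitary group of the commutant of $B_s$ in $M_N$ is path connected. So for each $k\ge3$ there is a path $w_k:[0,1]\to U(N)$ such that

- $w_k(s)=\rho_s$ for $s=0,1$;
- $w_k=1$ on $[1/k,1-1/k]$;
- $w_k(t)$ commutes with $B_s$ when $|t-s|\le1/k$.

Then $\operatorname{Ad}w_k:A(G)\to A(G')$ is an isomorphism, and for $b\in B$,

$$\|w_kbw_k^*-b\|\le2\max_{s}\sup_{|t-s|\le1/k}\|b(t)-b(s)\|\longrightarrow0.$$

After identifying $A(G)$ and $A(G')$ with $I_{m,n,o}$, this is an approximate conjugacy. ∎

### Proof of Theorem 1(c)

If $\min(m,n)=1$, one of the two groups in (a) acts transitively on $\Sigma$. So there is one conjugacy class and, by (b), one congruence class.

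Let $m,n\ge2$. The matrix $R$ defines a surjection from the finite set of conjugacy classes onto the set of congruence classes. It suffices to show that this map is not injective.

Index the edges by $[m]\times[n]\times[o]$, and take the grids

$$g_0(i,j,k)=((i,k),j),\qquad g_1(i,j,k)=((j,k),i).$$

They have the following property, which all three moves preserve: *edges with the same vertex at one end have the same colour at the other end.*

Now exchange the values of $g_0$ at $(1,1,1)$ and $(1,2,1)$. The graph is unchanged. However, $(1,1,1)$ and $(2,1,1)$ share a vertex at $1$ and now have different colours at $0$. So the two subalgebras are not conjugate. ∎

These two subalgebras have the same spectrum. Hence the classification by spectra in [BR, Theorem D] also fails whenever $m,n\ge2$.

**Remark 4 (a direct counterexample).** The failure of (∗) can be checked using only Step 1. Put

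$$V=\begin{pmatrix}0&1\\1&0\end{pmatrix},\qquad H=M_2\otimes1,\qquad H'=\operatorname{Ad}(e_{11}\otimes1+e_{22}\otimes V)(H).$$

The permutation defining $H'$ is the one Cui uses to exhibit the error. The pairs $(H,1\otimes M_2)$, $(H,H)$ and $(H,H')$ give three non-degenerate Cartan subalgebras of $I_{2,2}$.

The first has connected spectrum. The other two have exactly two non-trivial projections, $e_{11}\otimes1$ and $e_{22}\otimes1$. In the second model, the normaliser $e_{12}\otimes1$ is a partial isometry between these projections. In the third, such a normaliser would be $e_{12}\otimes z(t)$, where $z$ is a path of monomial unitaries from a multiple of $1$ to a multiple of $V$. No such path exists.

So there are at least three conjugacy classes, whereas $\mathcal M$ has only two congruence classes.

## 5. Coprime parameters

Barlak and Raum's criterion for automatic non-degeneracy [BR, Theorem A] is correct. We include a proof, so that the classification of *all* Cartan subalgebras for coprime parameters is self-contained. It adapts their dimension count and example [BR, Lemma 4.2 and Example 4.3] to monomial algebras.

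**Proposition 5.** *Every Cartan subalgebra of $I_{m,n,o}$ is non-degenerate if and only if $m,n,o$ are pairwise coprime.*

*Proof.* Pairwise coprimality is equivalent to $\gcd(p,n)=\gcd(q,m)=1$. By Theorem 2 and symmetry, it suffices to prove the following: $M_{pn}$ contains a monomial algebra $G\cong M_p$ with $\dim(G\cap D)<p$ if and only if $\gcd(p,n)>1$.

Let $G\cong M_p$ be monomial, and let $(\delta_x)$ be the standard basis. Each subspace $H_x=G\delta_x$ is spanned by standard basis vectors. If $\delta_y\in H_x$, then some monomial $v\in G$ has $v_{yx}\ne0$, and applying $v^*$ gives $H_y=H_x$. So $\mathbb C^{pn}$ is the direct sum of the distinct $H_x$.

Let $P$ be the minimal projection of $G\cap D$ with $P\delta_x=\delta_x$, and let $d$ be its rank in $M_p$. Suppose $a\in G$ and $a\delta_x=0$. Then $\Delta(a^*a)\in G\cap D$ vanishes at $x$, hence on the support of $P$, and so $aP=0$. Therefore

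$$\dim H_x=\dim GP=pd.$$

Since $G$ is simple, it acts faithfully on $H_x$. So every minimal projection of $G\cap D$ fixes some $\delta_y\in H_x$. As $H_y=H_x$, all these projections have rank $d$ in $M_p$. It follows that $p=d\cdot\dim(G\cap D)$ and that $pd$ divides $pn$. If $\dim(G\cap D)<p$, then $d>1$ is a common divisor of $p$ and $n$.

Conversely, let $d>1$ divide $p$ and $n$. Let $V\in M_d$ be the cyclic shift, and put $U=\operatorname{diag}(1,\zeta,\dots,\zeta^{d-1})$ with $\zeta=e^{2\pi i/d}$. The unitaries $V\otimes1$ and $U\otimes V$ have order $d$ and commute up to a primitive $d$-th root of unity. So they generate a copy $W$ of $M_d$.

The algebra $W$ is spanned by the monomial matrices $V^jU^k\otimes V^k$ with $0\le j,k<d$. These have zero diagonal unless $j=k=0$. Hence $G=M_{p/d}\otimes W\otimes1_{n/d}$ is a monomial copy of $M_p$ in $M_{pn}$, and $\dim(G\cap D)=p/d<p$. ∎

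**Example 6.** By Proposition 5 and Theorem 1(a), all Cartan subalgebras of $I_{2,3}$ are classified by $K\backslash S_6/K$, where $K=S_2\times S_3$ acts on $[2]\times[3]$. The cycle types occurring in $K$ are as follows.

| Cycle type | $1^6$ | $1^22^2$ | $2^3$ | $3^2$ | $6$ |
|---|---|---|---|---|---|
| Elements of $K$ | 1 | 3 | 4 | 2 | 2 |
| Order of centraliser in $S_6$ | 720 | 16 | 48 | 18 | 6 |

Burnside's lemma gives

$$\frac{720+9\cdot16+16\cdot48+4\cdot18+4\cdot6}{12^2}=12.$$

So $I_{2,3}$ has exactly twelve Cartan subalgebras up to conjugacy. They fall into two approximate conjugacy classes, which are the two classes counted in [BR].
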